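\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\RU}{\mathrm{U}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Fn}{\mathfrak{n}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\bks}{\backslash}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{On the Non-vanishing of Twisted Central $L$-values for Unitary Groups: A Short Proof}
\author{Claude}
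\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider a cuspidal representation $\pi$, with generic Arthur parameter, of a quasi-split unitary group in $\Fn$ variables. Jiang and Zhang showed that $L(\frac12,\pi\times\chi)\neq0$ for some automorphic character $\chi$ of $\RU_1$, unconditionally for $\Fn\le4$, and for all $\Fn$ under a conjecture on subregular Fourier coefficients. We give short proofs of both theorems. The first compares two Fourier expansions of one integral on $\RU_{2,2}$, and needs no exchange of roots. The second adds to the parameter a character ramified at two inert places, and needs no globalization of supercuspidal representations.
\end{abstract}

\section{Introduction}

Let $E/F$ be a quadratic extension of number fields, and let $\RU_\Fn$ be the associated quasi-split unitary group in $\Fn$ variables. If an automorphic representation $\pi$ of $\RU_\Fn$ has a generic global Arthur parameter $\phi$, then its twist by an automorphic character $\chi$ of $\RU_1$ has an $L$-function $L(s,\pi\times\chi)=L(s,\phi\times\chi)$, which we recall in Section \ref{ssec-par}. The problem is to find a twist that does not vanish at the centre.

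\begin{conj}[{\cite[Conjecture 1.1]{JZ}}]\label{conj-nv}
Every generic parameter $\phi$ of $\RU_\Fn$ admits an automorphic character $\chi$ of $\RU_1$ with $L(\frac12,\pi\times\chi)\ne0$ for all automorphic members $\pi$ of the packet of $\phi$.
\end{conj}

The $L$-function is a product over the cuspidal summands of $\phi$, so this is a statement of simultaneous non-vanishing. It appears to be open for $\Fn\ge5$, and a related statement is still a hypothesis in recent work on periods (\cite[Hypothesis 3.2]{Lin}). The purpose of this paper is to simplify the proofs of the two main results of Jiang and Zhang. The first is unconditional.

\begin{thm}[{\cite[Theorem 1.3]{JZ}}]\label{th-low}
Conjecture \ref{conj-nv} holds for $\Fn\le4$, and in particular for $\RU_{1,1}$, $\RU_{2,1}$ and $\RU_{2,2}$.
\end{thm}

The second depends on a substitute for the existence of a generic member in a packet, for groups that just fail to be quasi-split.

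\begin{conj}[{\cite[Conjecture 1.4]{JZ}}]\label{conj-sub}
Let $V$ be a Hermitian space of dimension $2k$ and Witt index $k-1$, and let $\phi$ be a generic parameter that is relevant for $\RU(V)$. Then some automorphic member of the packet of $\phi$ on $\RU(V)$ has a nonzero subregular Fourier coefficient, that is, one attached to the partition $[(2k-1)1]$.
\end{conj}

We take ``relevant'' to mean that the packet has an automorphic member. This is the reading under which the conjecture is weakest.

\begin{thm}[{\cite[Theorems 1.5, 4.2 and 4.4]{JZ}}]\label{th-all}
Let $k\geq2$. If Conjecture \ref{conj-sub} holds in dimension $2k$, then Conjecture \ref{conj-nv} holds for every $\Fn<2k$. Hence Conjecture \ref{conj-sub} implies Conjecture \ref{conj-nv} for all $\Fn$.
\end{thm}

We now describe the proofs and their relation to the original ones. No result of \cite{JZ} is used. As in that paper, we rely on three general theorems: the endoscopic classification, the automorphic descent, and the implication from Bessel periods to central values. They are stated in Section \ref{sec-prelim}. They leave two tasks, which are the substance of \cite{JZ}.

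The first task, carried out in Section \ref{sec-all}, is to enlarge $\phi$ to a parameter that is relevant for a group as in Conjecture \ref{conj-sub}. This strategy, including the use of two auxiliary places, is due to Jiang and Zhang. They give separate constructions for even and odd $\Fn$, and in the even case they globalize supercuspidal representations of an anisotropic $\RU_2$ by the trace formula. We use a single operation, the addition of a ramified character. It gives the relevance at once, and it also shows that Conjecture \ref{conj-nv} passes from $\Fn+1$ to $\Fn$.

The second task, carried out in Section \ref{sec-U22}, is to find a nonzero subregular coefficient of a generic cusp form on $\RU_{2,2}$. We keep the central idea of \cite[Lemmas 5.4 and 5.5]{JZ}, that the split coefficient of type $[2^2]$ cannot be both nonzero and invariant under $\SL_2(\BA)$. Jiang and Zhang compose this coefficient with a Whittaker coefficient on $\RU_{1,1}$, and then convert the result to a subregular coefficient by the exchange of roots \cite[Corollary 7.1]{GRS}. We avoid both steps. The subregular coefficients and the split coefficients of type $[2^2]$ occur in two Fourier expansions of the same integral, and the vanishing of the former makes the latter invariant.

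\section{Arthur Packets and Fourier Coefficients}\label{sec-prelim}

Write $x\mapsto\bar x$ and $\Tr$ for the conjugation and the trace of $E/F$. Let $\BA$ be the adele ring of $F$, and fix a nontrivial character $\psi$ of $F\bks\BA$. For an $F$-group $H$ put $[H]=H(F)\bks H(\BA)$. Compact quotients have volume one. Cuspidal representations are realized on smooth cusp forms, so their spaces are stable under all right translations.

\subsection{Parameters and $L$-functions}\label{ssec-par}

A \emph{generic parameter of rank $\Fn$} is a formal sum
\[
\phi=\tau_1\boxplus\cdots\boxplus\tau_r
\]
of distinct conjugate self-dual cuspidal representations $\tau_i$ of $\GL_{a_i}(\BA_E)$, all of the same sign, with $\sum a_i=\Fn$. Fix a character $\mu$ of $E^\times\bks\BA_E^\times$ that is conjugate symplectic, which means that it restricts on $\BA^\times$ to the quadratic character of $E/F$. Twisting by $\mu$ reverses the sign of a parameter.

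As in \cite{GGP} and \cite{JZ}, the base changes of $\pi$ and $\chi$ are normalized so that their tensor product is conjugate symplectic. After a twist by $\mu$ we may therefore assume, and shall from now on, that \emph{all parameters are conjugate symplectic}. For a character $\chi$ of $[\RU_1]$ we then have
\[
L(s,\phi\times\chi)=\prod_{i=1}^rL(s,\tau_i\otimes\chi_E),\qquad \chi_E(z)=\chi(z/\bar z).
\]
A different choice of $\mu$ only permutes the characters $\chi$. Each factor is the standard $L$-function of a unitary cuspidal representation, and so is holomorphic at $\frac12$. Consequently
\begin{equation}\label{eq-factor}
L(\tfrac12,(\phi\boxplus\phi')\times\chi)\ne0\quad\Longrightarrow\quad L(\tfrac12,\phi\times\chi)\ne0 .
\end{equation}

\subsection{Arthur packets}

We need packets only in even rank. Let $\phi=\tau_1\boxplus\cdots\boxplus\tau_r$ have rank $2k$. At a place $v$ of $F$ that does not split in $E$, regard $\phi_v$ as a representation of the local Langlands group of $E_v$ with a conjugate symplectic form. Let $\CS_v$ be the component group of its group of isometric automorphisms. Let $s_i\in\CS_v$ be the class of the automorphism that is $-1$ on $\tau_{i,v}$ and $1$ on the other summands. At a split place put $\CS_v=1$. Fix a global Whittaker datum of $\RU_{k,k}$.

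\begin{thm}[\cite{Mok}, \cite{KMSW}; see also {\cite[Section 2]{CZ}}]\label{th-class}
\leavevmode
\begin{enumerate}
\item[(a)] The characters $\eta_v$ of $\CS_v$ parametrize the pairs $(V_v,\pi_v)$, where $V_v$ is a Hermitian space of dimension $2k$ over $E_v$ and $\pi_v$ belongs to the packet of $\phi_v$ on $\RU(V_v)$. The space $V_v$ is split if $\eta_v=1$. If $v$ is finite and inert, $V_v$ is split exactly when $\eta_v(s_1\cdots s_r)=1$.
\item[(b)] Suppose that almost all $\eta_v$ are trivial and that the $V_v$ are the localizations of a Hermitian space $V$ over $E$. Then $\otimes_v\pi_v$ occurs in the discrete spectrum of $\RU(V)$ if and only if $\prod_v\eta_v(s_i)=1$ for every $i$.
\end{enumerate}
\end{thm}

The representations that occur are the \emph{automorphic members} of the packet. They are cuspidal. Indeed, the base change of a non-cuspidal representation contains a pair $\sigma\boxplus\bar\sigma^\vee$, whereas $\phi$ does not, and isobaric decompositions are unique (\cite{JS}).

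\begin{thm}[\cite{GRS}; see {\cite[Section 3.1]{JL}}]\label{th-descent}
The packet of $\phi$ on $\RU_{k,k}$ has a cuspidal member with a nonzero Whittaker coefficient.
\end{thm}

\subsection{Subregular Fourier coefficients}

Let $V$ be a Hermitian space of dimension $2k\geq4$ and Witt index at least $k-1$. Write it as the orthogonal sum of a plane $W$ and of $k-1$ hyperbolic planes with isotropic bases $e_i,e_{-i}$. Let $N\subset\RU(V)$ be the unipotent radical of the stabilizer of the flag
\[
\langle e_1\rangle\subset\cdots\subset\langle e_1,\dots,e_{k-1}\rangle .
\]
For $u\in N$ and $w\in W$, let $u_i$ be the $e_i$-coordinate of $ue_{i+1}$, and let $u_w$ be the $e_{k-1}$-coordinate of $uw$. For a cusp form $f$ on $\RU(V)(\BA)$ put
\[
\psi_w(u)=\psi\bigl(\Tr(u_1+\cdots+u_{k-2}+u_w)\bigr),\qquad
f_w(g)=\int_{[N]}f(ug)\psi_w(u)^{-1}\ud u .
\]
Conjugating the variable of integration gives
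\begin{equation}\label{eq-conj}
f_{\gamma w}(\gamma g)=f_w(g)\qquad(\gamma\in\RU(W)(F)).
\end{equation}
The \emph{subregular} coefficients are the $f_w$ with $w$ anisotropic. The stabilizer of such a $w$ in $\RU(W)$ is $\RU_1$.

\begin{thm}[{\cite[Theorem 5.7]{JZ2}}]\label{th-period}
Let $\pi$ be an irreducible cuspidal representation of $\RU(V)(\BA)$ with generic parameter $\phi$, let $w\in W$ be anisotropic, and let $\chi$ be a character of $[\RU_1]$. If $\int_{[\RU_1]}f_w(t)\chi(t)\ud t\neq0$ for some $f\in\pi$, then $L(\frac12,\phi\times\chi)\ne0$.
\end{thm}

This is one direction of the Gan--Gross--Prasad conjecture for $\RU_{2k}\times\RU_1$. For other treatments see \cite[Theorem 1.1]{FM}, by theta lifting, and \cite[Theorem 1.3.3.1]{BPC}, by the relative trace formula.

\begin{cor}\label{cor-period}
If such a $\pi$ has a nonzero subregular coefficient, then $L(\frac12,\phi\times\chi)\ne0$ for some $\chi$.
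\end{cor}

\begin{proof}
After a right translation of $f$ we have $f_w(1)\neq0$. By \eqref{eq-conj}, $f_w$ restricts to a nonzero continuous function on the compact abelian group $[\RU_1]$. Such a function has a nonzero integral against some character.
\end{proof}

\section{Non-vanishing for $\RU_\Fn\times\RU_1$}\label{sec-all}

\subsection{Adding a character}

\begin{lem}\label{lem-char}
For every generic parameter $\phi$ there are two distinct finite inert places $v_1,v_2$ at which $\phi$ is unramified, and a conjugate symplectic character $\lambda$ of $E^\times\bks\BA_E^\times$ that is ramified at both.
\end{lem}

\begin{proof}
Take two finite inert places at which $\phi$ and $\mu$ are unramified. The compact group $\RU_1(F_{v_1})\times\RU_1(F_{v_2})$ embeds in $[\RU_1]$, so some character $\xi$ of $[\RU_1]$ is nontrivial on both factors. Since $E_{v_j}/F_{v_j}$ is unramified, Hilbert's Theorem 90 writes each element of $\RU_1(F_{v_j})$ as $z/\bar z$ with $z$ a unit. Hence $\lambda=\mu\xi_E$ is ramified at $v_1$ and $v_2$.
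\end{proof}

Such a $\lambda$ is not a summand of $\phi$, so $\phi\boxplus\lambda$ is again a generic parameter. By \eqref{eq-factor} we obtain the following.

\begin{cor}\label{cor-down}
If Conjecture \ref{conj-nv} holds in rank $\Fn+1$, then it holds in rank $\Fn$.
\end{cor}

\subsection{Proof of Theorem \ref{th-all}}

By Corollary \ref{cor-down}, it suffices to treat a parameter $\phi=\tau_1\boxplus\cdots\boxplus\tau_r$ of rank $2k-1$. Take $v_1,v_2,\lambda$ from Lemma \ref{lem-char}, and put $\phi^+=\phi\boxplus\lambda$ and $\tau_{r+1}=\lambda$.

By class field theory there is $c\in F^\times$ that fails to be a local norm from $E$ exactly at $v_1$ and $v_2$. Let $V$ be the orthogonal sum of $k-1$ hyperbolic planes and the plane with Gram matrix $\diag(1,-c)$. Then $V$ has Witt index $k-1$, and $V_v$ is non-split exactly at $v_1$ and $v_2$.

At these two places $\lambda_v$ is the only ramified constituent of $\phi^+_v$. Every isometric automorphism of $\phi^+_v$ therefore preserves the line $\lambda_v$ and acts on it by a sign. This sign defines a character $\eta_v$ of $\CS_v$ with
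\[
\eta_v(s_1)=\cdots=\eta_v(s_r)=1,\qquad\eta_v(s_{r+1})=-1 .
\]
At all other places put $\eta_v=1$. By Theorem \ref{th-class}(a), these characters correspond to the localizations of $V$. Since $\prod_v\eta_v(s_i)=1$ for $1\le i\le r+1$, Theorem \ref{th-class}(b) shows that $\phi^+$ is relevant for $\RU(V)$.

Conjecture \ref{conj-sub} and Corollary \ref{cor-period} now give a character $\chi$ with $L(\frac12,\phi^+\times\chi)\ne0$. By \eqref{eq-factor}, $L(\frac12,\phi\times\chi)\neq0$. \qed

\begin{rmk}
The ramification of $\lambda$ is essential, because an unramified parameter has an empty packet on a non-quasi-split group. In the arXiv version of \cite[Proposition 4.3]{JZ} the added character is taken to be unramified at $v_1$ and $v_2$. The choice above corrects this point.
\end{rmk}

\section{Non-vanishing for $\RU_{2,2}\times\RU_1$}\label{sec-U22}

In this section $V$ is split of dimension $4$ and $G=\RU(V)=\RU_{2,2}$. Theorem \ref{th-low} will follow from the next statement.

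\begin{prop}\label{prop-key}
Let $f$ be a cusp form on $G(\BA)$. If $f_w$ vanishes identically for every anisotropic $w\in W$, then it vanishes identically for every nonzero $w\in W$.
\end{prop}

\subsection{Proof of Proposition \ref{prop-key}}

Fix $\delta\in E^\times$ with $\Tr\delta=0$. Multiplying the form by $\delta$ makes it skew-Hermitian, and we may assume that it has Gram matrix $\left(\begin{smallmatrix}0&1_2\\-1_2&0\end{smallmatrix}\right)$ in a basis $e_1,e_2,e_{-1},e_{-2}$ with $W=\langle e_2,e_{-2}\rangle$. Write $(r,s)$ for $re_2+se_{-2}$. This vector is isotropic exactly when $r\bar s\in F$. Let $h^*$ denote the conjugate transpose of $h$. The group $G$ contains the elements
\[
\mm(h)=\begin{pmatrix}h&0\\0&(h^*)^{-1}\end{pmatrix},\qquad
\nn(X)=\begin{pmatrix}1_2&X\\0&1_2\end{pmatrix},\qquad
X=X^*=\begin{pmatrix}z&x\\\bar x&y\end{pmatrix}.
\]
We also write $\nn(z,x,y)$ for $\nn(X)$, and put $\uu(b)=\mm\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$. Then $N(\BA)$ consists of the products $\nn(z,x,0)\uu(b)$ with $z\in\BA$ and $x,b\in\BA_E$, and
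\[
\psi_{(r,s)}\bigl(\nn(z,x,0)\uu(b)\bigr)=\psi(\Tr(rb+sx)).
\]
We expand the integral
\[
I(g)=\int_{F\bks\BA}\int_{E\bks\BA_E}f(\nn(z,x,0)g)\,\psi(-\Tr(\delta x))\ud x\ud z
\]
first in the variable $b$ and then in the variable $y$.

\medskip\noindent\emph{The expansion in $b$.}
The function $b\mapsto I(\uu(b)g)$ is smooth on $E\bks\BA_E$, and its Fourier series is
\[
I(\uu(b)g)=\sum_{r\in E}f_{(r,\delta)}(g)\,\psi(\Tr(rb)).
\]
The vector $(r,\delta)$ is anisotropic unless $\Tr r=0$. By hypothesis only terms with $\Tr r=0$ remain, so
\begin{equation}\label{eq-Iinv}
I(\uu(b)g)=I(g)\qquad(b\in\BA,\ g\in G(\BA)).
\end{equation}

\noindent\emph{The expansion in $y$.}
For $d\in F$ put $T_d=\left(\begin{smallmatrix}0&-\delta\\\delta&d\end{smallmatrix}\right)$, so that $\tr(T_dX)=\Tr(\delta x)+dy$. The $d$-th Fourier coefficient of the smooth function $y\mapsto I(\nn(0,0,y)g)$ on $F\bks\BA$ is
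\[
S_d(g)=\int f(\nn(X)g)\,\psi(-\tr(T_dX))\ud X,
\]
where $X$ runs over adelic Hermitian matrices modulo rational ones. Write $S=S_0$. For $h\in\GL_2(E)$, replacing $g$ by $\mm(h)g$ in this integral has the effect of replacing $T_d$ by $h^*T_dh$. For $h=\left(\begin{smallmatrix}1&\beta\\0&1\end{smallmatrix}\right)$ we have $h^*T_0h=T_{\Tr(\delta\beta)}$, and for $h\in\SL_2(F)$ we have $h^*T_0h=T_0$. Hence
\begin{equation}\label{eq-IS}
I(g)=\sum_{\beta\in F\bks E}S(\uu(\beta)g),\qquad\quad
S(\mm(h)g)=S(g)\quad(h\in\SL_2(F)).
\end{equation}

\noindent\emph{Comparison.}
For $b,y\in\BA$ we have
\[
\nn(0,0,y)\,\uu(b)=\uu(b)\,\nn(b^2y,-by,0)\,\nn(0,0,y).
\]
The function $I$ is left invariant under the first factor on the right by \eqref{eq-Iinv}, and under the second because $\Tr(\delta by)=0$. Integrating over $y$ gives $S(\uu(b)g)=S(g)$. Thus the group of $h\in\SL_2(\BA)$ for which $S$ is left $\mm(h)$-invariant contains $\SL_2(F)$ and all upper unipotent matrices. It then contains all lower unipotent matrices, and so all diagonal ones. Therefore
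\begin{equation}\label{eq-bound}
|S(g)|\le\sup_X\bigl|f\bigl(\nn(X)\,\mm(\diag(t^{-1},t))\,g\bigr)\bigr|\qquad\text{for every }t\in\BA^\times .
\end{equation}

Choose ideles $t_j$ tending to $0$ in $\BA$, for instance $j!$ at the finite places and $1/j$ at the infinite ones. For arbitrary $X_j$, the elements $g_j=\nn(X_j)\mm(\diag(t_j^{-1},t_j))g$ satisfy
\[
g_j^{-1}e_1=t_j\,g^{-1}e_1\longrightarrow0 .
\]
As in Mahler's criterion, they leave every compact subset of $[G]$. Indeed, if $\gamma_jg_j$ stayed in a compact set along a subsequence, with $\gamma_j\in G(F)$, then the nonzero rational vectors $\gamma_je_1=(\gamma_jg_j)g_j^{-1}e_1$ would tend to $0$, although $V$ is discrete in $V\otimes_F\BA$.

The centre of $G$ is anisotropic, so the cusp form $f$ tends to $0$ at infinity on $[G]$. Now \eqref{eq-bound} gives $S=0$, and \eqref{eq-IS} gives $I=0$. By the expansion in $b$, $f_{(0,\delta)}=0$. Finally, $\RU(W)(F)$ is transitive on the nonzero isotropic vectors of $W$ by Witt's theorem, so \eqref{eq-conj} completes the proof. \qed

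\subsection{Proof of Theorem \ref{th-low}}

By Corollary \ref{cor-down} we may assume that $\phi$ has rank $4$. Theorem \ref{th-descent} provides a cuspidal representation $\pi$ of $G(\BA)$ with parameter $\phi$, and a form $f\in\pi$ with a nonzero Whittaker coefficient. The maximal unipotent subgroup of $G$ is $N\rtimes\{\nn(0,0,y)\}$, with simple root coordinates $b$ and $y$. A non-degenerate character of it restricts on $N$ to $\psi_{(r,0)}$ with $r\neq0$. The Whittaker coefficient is therefore an integral of $f_{(r,0)}$, and so $f_{(r,0)}\neq0$. By Proposition \ref{prop-key}, $f$ has a nonzero subregular coefficient, and Corollary \ref{cor-period} gives the required character $\chi$. \qed

\end{document}
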